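\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\bool}[1]{\{0,1\}^{#1}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\pl}{\mathrm{plogon}}
\newcommand{\rpl}{\mathrm{rplogon}}

\begin{document}

\title{Square-root space matches Lempel-Ziv,\\ and polylog space compression equals prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic compressor that reads its input once needs almost linear memory to do as well as Lempel-Ziv on every sequence. We show that allowing a vanishing probability of error lowers the memory to $\Ot(\sqrt n)$ bits. Our compressor runs in time $\Ot(n)$ and is decoded in time $n^{1+o(1)}$. On every input of length $n$, with high probability, its output is at most $o(n)$ bits longer than those of LZ77 and LZ78. The exponent $1/2$ is optimal, even with polylogarithmically many passes.

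We also prove that in one pass randomness never saves more than a square root. For $0\le\beta<1/2$, every randomized compressor with space $\Ot(n^\beta)$ is matched by a deterministic online predictor with space $\Ot(n^{2\beta})$, and the exponent $2\beta$ is optimal. The case $\beta=0$ shows that polylogarithmic space online (plogon) dimension equals plogon compressibility, which answers a question of Mayordomo, Moser and Perifel.
\end{abstract}

\section{Introduction}

The Lempel-Ziv algorithms \cite{LZ77,LZ78} compress by pointing to data they have already seen, and to do so they remember it. A data stream algorithm cannot afford this: it sees each symbol once and keeps a summary much shorter than the stream. We ask how large the summary has to be if the compression ratio is to be as good as that of Lempel-Ziv on every individual sequence, with no assumption on the source.

The known answers are negative. Mayordomo, Moser and Perifel \cite{MMP} constructed a sequence that Lempel-Ziv compresses to ratio $0$ and that no polylogarithmic space online (plogon) compressor compresses at all. Gagie \cite{Gagie} showed that memory $n^{1-\epsilon}$ does not suffice to compress repetitions of a long random word, even with polylogarithmically many passes; see also \cite{GG}. Both arguments concern deterministic compressors, whereas most data stream algorithms are randomized and may fail with small probability.

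In this paper we allow such failures, over the coins of the compressor and for a worst case input. We construct a one-pass compressor with $\Ot(\sqrt n)$ bits of memory whose compression ratio is at most that of Lempel-Ziv on every sequence (Theorem~\ref{t.main}). Encoding and decoding take almost linear time. More generally, memory $\Ot(n^\beta)$ achieves the ratio of LZ77 with a sliding window of length $n^{2\beta}$. We prove that $\sqrt n$ is optimal up to logarithmic factors, both for one pass and for the product of space and passes (Theorems~\ref{t.tight} and~\ref{t.passes}).

The square root has a general explanation. We show that whatever a randomized one-pass compressor achieves with memory $s$, a deterministic next-symbol predictor achieves with memory about $s^2$ (Theorem~\ref{t.pred}). Since polylogarithmic bounds are closed under squaring, plogon compression and plogon prediction have the same power, with or without randomness. This settles the question with which \cite{MMP} concludes, and extends to data streams the equality of dimension and compression known for finite-state machines \cite{FSD}.

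Our compressor uses the idea of Slepian and Wolf \cite{SW}. The decoder knows the past, so it can recover the next stretch of input from a short hash of it. Hashing is known to reach the Kolmogorov complexity if the encoder is told how long the hash should be \cite{BZ}, and the Lempel-Ziv complexity if the decoder can send feedback \cite{Merhav}; Cassuto and Ziv \cite{CZ} treat a reference string at bounded Hamming distance. Our encoder gets no such help. It must work out by itself how well the present can be predicted from a past it has forgotten. The $\Ot(\sqrt n)$ space sketch of Becker et al.\ \cite{Becker} estimates the Lempel-Ziv size only up to a logarithmic factor, and does not yield an encoding. We replace the parsing by a sum of local costs that can be estimated from a sample of the past. The main step is to bound this sum by the Lempel-Ziv size, although our decoder does not recover the text from left to right.

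Several ingredients are borrowed. The costs come from context counts as in PPM* \cite{CT}, and strings are sampled by their hash value as in \cite{Broder}. The hash is a concatenated code with a random permutation, as in Smith's reconciliation scheme \cite{Smith}. A balance between a buffer and a store of fingerprints also gives the $\sqrt n$ bound for Dyck languages in \cite{MMN}. The converse results combine the substitution argument of \cite{Gagie,MMP} with sampling in the manner of Newman \cite{Newman} and with information complexity \cite{BJKS}.

Section~\ref{s.prel} fixes notation and Section~\ref{s.models} describes the models. Section~\ref{s.results} contains the results and their proofs. Section~\ref{s.concl} discusses what remains open.

\section{Preliminaries}\label{s.prel}

Strings and sequences are binary and logarithms are in base $2$. We write $x[i..j]$ for the symbols of $x$ in positions $i$ through $j$, and $x[I]$ for those in an interval $I$. The string $r$ repeated forever is $r^\infty$. The notation $\Ot(\cdot)$ hides a factor polylogarithmic in the input length $n$. Running times refer to a random access machine.

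We use Hoeffding's inequality \cite{Hoeffding}: the mean of $t$ samples from a population in $[0,b]$, drawn with or without replacement, exceeds its expectation by $a$ with probability at most $e^{-2ta^2/b^2}$, and likewise from below.

\begin{notation}
Fix a universal machine that simulates every machine with a constant factor overhead in space. $K(v)$ is the length of a shortest program for $v$. $\KS(v)$ is the minimum of $|v|$ and the length of a shortest program that prints $v$ in space $|v|\log|v|$.
\end{notation}

By trying all short programs, $\KS(v)$ is computable in space $O(|v|\log|v|)$. For $a<L$ at most $2^a$ strings of length $L$ have $\KS(v)=a$, so
\begin{equation}\label{e.kraft}
\sum_{|v|=L}2^{-\KS(v)}\le L+1 .
\end{equation}

\section{Compressors and predictors with little memory}\label{s.models}

\subsection{Online compressors}

We take the model of \cite{MMP}, with an arbitrary space bound and with coins.

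\begin{definition}
An \emph{online compressor} is a probabilistic Turing machine $C$ that is given $n$ in binary, reads $x\in\bool n$ once from left to right, writes $C(x)$ on a write-only tape, and halts for every outcome of its coins. There must be a function $D$, the \emph{decoder}, such that the \emph{error}
\[
\delta(n)=\max_{|x|=n}\Pr[D(C(x))\ne x]
\]
tends to $0$. A \emph{$p$-pass compressor} is defined in the same way, but reads its input $p=p(n)$ times.
\end{definition}

No randomness is shared with the decoder, and a coin that is needed twice must be stored. Space bounds are at least $\log n$. A \emph{state} of $C$ is its configuration without the input and output tapes, so space $O(s)$ means states of $O(s)$ bits. We assume that each pass crosses the whole input. Our lower bounds put no restriction on $D$.

\begin{notation}
The best-case and worst-case compression ratios of $C$ on a sequence $S$ are
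\[
\rho_C(S)=\liminf_{n\to\infty}\frac{\E|C(S[1..n])|}{n},\qquad
R_C(S)=\limsup_{n\to\infty}\frac{\E|C(S[1..n])|}{n}.
\]
Their infima over online compressors with polylogarithmic space are $\rho_\rpl(S)$ and $R_\rpl(S)$. Their infima over those that are deterministic and one-to-one are the ratios $\rho_\pl(S)$ and $R_\pl(S)$ of \cite{MMP}.
\end{notation}

\subsection{Online predictors}

\begin{definition}
An \emph{online predictor} is a deterministic machine $Q$ that runs once along a sequence and is given no length. Before reading each symbol it writes on its work tape a positive rational probability for each of $0$ and $1$. If it gave probability $q_i$ to the symbol $x[i]$, then $\Loss_Q(x)=\sum_{i\le|x|}\log(1/q_i)$. It has space $s(n)$ if it uses that much memory on the first $n$ symbols.
\end{definition}

Following \cite{Hitchcock} and the conclusion of \cite{MMP}, we identify dimension with log-loss unpredictability.

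\begin{notation}
The \emph{plogon dimension} $\dim_\pl(S)$ is the infimum of $\liminf_n\Loss_Q(S[1..n])/n$ over online predictors $Q$ with polylogarithmic space. The \emph{strong plogon dimension} $\mathrm{Dim}_\pl(S)$ is defined with $\limsup$.
\end{notation}

Passing from prediction to compression is standard.

\begin{lemma}\label{l.easy}
For every online predictor $Q$ with space $s(n)$ there is a deterministic one-to-one online compressor $C$ with space $O(s(n)\log n)$ and $|C(x)|\le\Loss_Q(x)+o(n)$.
\end{lemma}

\begin{proof}
$C$ writes $n$ and cuts $x$ into blocks of length $b=\lceil\log n\rceil$, copying the remainder. From the current configuration of $Q$ it can compute the probability of every possible next block. It writes the rank of the actual block in order of decreasing probability, breaking ties lexicographically. A block of probability $q$ has rank at most $1/q$, so it takes $\log(1/q)+O(\log b)$ bits.
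\end{proof}

\subsection{Lempel-Ziv parsings}

A \emph{phrase} of $x$ is a substring that, without its last symbol, is empty or has an occurrence starting at an earlier position. The two occurrences may overlap. Let $z(x)$ be the least number of phrases into which $x$ can be cut. Let $z_\omega(x)$ be the same number when the earlier occurrence must start at most $\omega$ positions back. The pointers of LZ77 take $z(x)\log n$ bits, or $z_\omega(x)\log\omega$ bits with a sliding window of length $\omega$.

LZ78 cuts $x$ into $P(x)$ phrases, each an earlier phrase followed by one symbol, and all distinct except possibly the last. Its output has length $|LZ(x)|=P(x)\log P(x)+O(P(x))$, which defines $\rho_{LZ}$ and $R_{LZ}$. Distinct strings of total length $n$ number $O(n/\log n)$. Hence $z(x)\le P(x)=O(n/\log n)$, and
\begin{equation}\label{e.lz}
z(x)\log n\le|LZ(x)|+O(n\log\log n/\log n).
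\end{equation}

\section{Square-root space is necessary and sufficient to match Lempel-Ziv}\label{s.results}

We first give the compressor and its sliding window version. We then convert compressors into predictors, and finish with the lower bounds. Parameters are local to each subsection.

\subsection{Square-root space matches Lempel-Ziv}

The encoder buffers about $\sqrt n$ symbols and keeps about a $1/\sqrt n$ fraction of the past. From these it estimates how many bits the decoder lacks about the buffer, and it sends a hash of about that length.

\begin{theorem}\label{t.main}
For every integer $\kappa\ge1$ there is an online compressor $C$ with space $\Ot(\sqrt n)$ and a decoder $D$ such that for every $x\in\bool n$, with probability at least $1-n^{-\kappa}$,
\[
D(C(x))=x\qquad\text{and}\qquad
|C(x)|\le z(x)\log n+O\!\left(\frac{n\log\log n}{\log^{1/4}n}\right).
\]
The output always has length $O(n)$. The compressor runs in time $\Ot(n)$ and the decoder in time $n^{1+o(1)}$. In particular, every sequence $S$ satisfies
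\[
\rho_C(S)\le\rho_{LZ}(S)\qquad\text{and}\qquad R_C(S)\le R_{LZ}(S).
\]
\end{theorem}

The proof uses three lemmas, for which we need some definitions. We assume that $n$ is large, since short inputs can be copied. Fix $x\in\bool n$, and let $x[i]=0$ for $i$ outside $[1,n]$. Put
\[
\gamma=\lceil\log^{1/4}n\rceil,\quad
\lambda=\gamma\lceil\log n\rceil,\quad
\ell=\gamma\lambda,\quad
\tau=\gamma\lambda^2,\quad
\chi=2\tau\ell .
\]
All of these are polylogarithmic. Let $m$ be the least multiple of $\ell$ that is at least $\sqrt n$, and let $w=\gamma\chi\ell m=\Ot(\sqrt n)$.

\paragraph{Contexts.}
Cut the first $w\lfloor n/w\rfloor$ positions into \emph{windows} of length $w$, and the windows into \emph{blocks} of length $\ell$. The \emph{piece} at position $i$ is $y_i=x[i..i+\gamma-1]$. The \emph{contexts} of $i$ are the strings $x[i-k..i-1]$ for $0\le k\le\lambda$. Its \emph{pairs} are the $(c,y_i)$ with $c$ a context of $i$. We say that these contexts and pairs \emph{occur} at $i$.

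The next definitions refer to one window $W$. Let $M(c)$ and $M(c,y)$ count the positions of $W$ at which $c$ and $(c,y)$ occur. Let $N(c)$ and $N(c,y)$ count such positions from $1$ to the end of $W$. A context is \emph{light} if $M(c)\le2\tau$, and a pair is \emph{heavy} if $M(c,y)>\tau$. The \emph{key} of $i\in W$ is its shortest light context, if it has one. Positions of $W$ that share a light context have the same key.

\paragraph{Groups and batches.}
Two different blocks of $W$ \emph{conflict} if they contain positions with the same key. A block conflicts with fewer than $2\tau\ell=\chi$ others. We can therefore colour the blocks greedily with $\chi$ colours so that conflicting blocks get different colours. Cut each colour class into \emph{groups} of exactly $m$ blocks, and number these groups $1,2,\ldots$ across all colours. The leftover blocks form group $0$. Their total length is at most $\chi m\ell=w/\gamma$.

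For a \emph{shift} $\theta\in\{1,\ldots,\gamma\}$, a group $g\ge1$ and $0\le t<\lambda$, define the \emph{batch}
\[
B(\theta,g,t)=\{\,b+\theta+t\gamma \;:\; (b,b+\ell]\text{ is a block of group }g\,\}.
\]
A batch has $m$ positions, and no two of them have the same key. Each position of $W$ outside group $0$ lies in exactly one batch.

\paragraph{Costs.}
Let $i$ lie in group $g\ge1$. Let $N_g(c)$ and $N_g(c,y)$ count occurrences at positions that are before $W$ or in groups $0,\ldots,g-1$. We predict the piece $y_i$ with the following functions of $y\in\bool\gamma$, each of total mass at most $1$:
\begin{enumerate}
\item[(a)] the constant $2^{-\gamma}$;
\item[(b)] for each $d\ge1$ with $i-d$ in the block of $i$, the point mass on the first $\gamma$ symbols of $x[i-d..i-1]^\infty$;
\item[(c)] for each context $c$ of $i$, the function equal to $M(c,y)/M(c)$ if $(c,y)$ is heavy and to $0$ otherwise;
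\item[(d)] for each context $c$ of $i$ with $N_g(c)>0$, the function $N_g(c,y)/N_g(c)$.
\end{enumerate}
The \emph{cost} $h_i(y)$ is $\lceil\log(1/q)\rceil$, where $q$ is the largest of their values at $y$. There are at most $A=\ell+2\lambda+2$ functions, so
\begin{equation}\label{e.cost}
h_i(y)\in\{0,\ldots,\gamma\}\qquad\text{and}\qquad\sum_y2^{-h_i(y)}\le A .
\end{equation}
Define $u_i$ like $h_i(y_i)$, but using only light contexts in (d). Thus $h_i(y_i)\le u_i\le\gamma$. Put $u_i=0$ in group $0$, and let $U(B)=\sum_{i\in B}u_i$ for a batch $B$. The decoder will work with $h_i$, and the encoder will estimate $U(B)$. All these objects are determined by $x$.

\begin{lemma}\label{l.total}
Summing over all positions of all windows,
\[
\sum_iu_i\le\gamma\,z(x)\log n+O(n\log\log n).
\]
\end{lemma}

\begin{proof}
Fix a window $W$. Call a pair $(c,y)$ occurring in $W$ \emph{admissible} if it is heavy or $c$ is light, and put
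\[
f(c,y)=\log\frac{N(c)}{N(c,y)}\ge0 .
\]
Let $\pi$ be any order on the positions of $W$. Positions before $W$ are considered to precede all of them. For $i\in W$, let $F_\pi(i)$ be the minimum of $\gamma$ and the values of $f$ on those admissible pairs of $i$ that also occur at a position preceding $i$.

\medskip\noindent\emph{Step 1: the sum $\sum_{i\in W}F_\pi(i)$ does not depend on $\pi$.}
It suffices to show this for the number of $i$ with $F_\pi(i)\le a$, for each real $a\in[0,\gamma)$. Among the admissible pairs of $i$ with $f\le a$, let $v(i)$ be the one with the shortest context, if there is one. Wherever a pair of $i$ occurs, so do its pairs with shorter contexts. This has two consequences. First, $F_\pi(i)\le a$ if and only if $v(i)$ exists and occurs at a position preceding $i$. Second, if $v(i)$ occurs at $i'\in W$, then $v(i')=v(i)$.

So each value $v$ of this map is taken at exactly $M(v)$ positions. All of them have $F_\pi\le a$ if $v$ occurs before $W$. Otherwise all but the first do. In both cases the count is independent of $\pi$.

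\medskip\noindent\emph{Step 2: the order of decoding.}
Let $\pi$ order $W$ by group, and within a group from left to right. We show that
\begin{equation}\label{e.step2}
\sum_{i\in W}u_i\le\sum_{i\in W}F_\pi(i)+O(w\log\log n).
\end{equation}
For pairs occurring in $W$ put
\[
r(c,y)=\frac{M(c)\,N(c,y)}{M(c,y)\,N(c)},\qquad\text{and let}\qquad
r_i=1+\sum_{c\text{ context of }i}r(c,y_i).
\]
We claim that $u_i\le F_\pi(i)+\log r_i+\log(2\tau+1)+1$. This is clear if $i$ is in group $0$ or $F_\pi(i)=\gamma$. Otherwise $i$ is in a group $g\ge1$, and $F_\pi(i)=f(c,y_i)$ for an admissible pair that also occurs at some $i'$ preceding $i$. There are three cases.
\begin{itemize}
\item The pair is heavy. Then (c) gives $u_i\le f(c,y_i)+\log r(c,y_i)+1$.
\item The position $i'$ is in the block of $i$. Then $i'<i$ and $y_{i'}=y_i$, so (b) with $d=i-i'$ gives $u_i=0$.
\item Otherwise $c$ is light, and $i'$ is before $W$ or in a block that conflicts with the block of $i$. Such a block is not in group $g$, so it is in an earlier group. Hence $N_g(c,y_i)\ge1$, and
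\[
N(c,y_i)\le N_g(c,y_i)+2\tau\le(2\tau+1)N_g(c,y_i).
\]
As $N_g(c)\le N(c)$, (d) gives $u_i\le f(c,y_i)+\log(2\tau+1)+1$.
\end{itemize}
This proves the claim. For each context length $k$,
\[
\sum_{|c|=k}\sum_yM(c,y)\,r(c,y)\le\sum_{|c|=k}M(c)=w,
\]
the sums being over pairs that occur in $W$. So $\sum_{i\in W}r_i\le(\lambda+2)w$. By concavity $\sum_{i\in W}\log r_i\le w\log(\lambda+2)$, and \eqref{e.step2} follows.

\medskip\noindent\emph{Step 3: the order of the text.}
Let $F$ denote $F_\pi$ for the left to right order, in each window. By Steps 1 and 2 it remains to bound $\sum_iF(i)$.

Cut $x$ into $z=z(x)$ phrases. Remove the last symbol of each, and cut what remains after every multiple of $\lambda$. Inside the windows this leaves $z'\le z+n/\lambda=O(n/\log n)$ \emph{segments}. Each has length at most $\lambda$, lies in one window, and has an earlier occurrence. Call a position \emph{inner} if its piece lies within a segment. At most $z+\gamma z'$ positions are not inner, and they contribute at most $\gamma(z+\gamma z')=O(n)$.

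Split the inner positions of a segment starting at $p$ into at most $\gamma$ classes modulo $\gamma$. Let $i_0<\cdots<i_T$ be one class. Put $c_t=x[p..i_t-1]$ and $v_t=(c_t,y_{i_t})$, so that $c_{t+1}=c_ty_{i_t}$. The pair $v_t$ occurs at $i_t$. It also occurs to the left of $i_t$, within the earlier occurrence of the segment.

If $t<t'$ and the context $c_{t'}$ occurs at $j$, then $v_t$ occurs at $j-(t'-t)\gamma$. Allowing for the $j$ for which this position falls before $1$, respectively before the window, we get
\[
N(c_{t+1})\le N(v_t)+\gamma\le(\gamma+1)N(v_t)
\qquad\text{and}\qquad
M(c_{t'})\le M(v_t)+\lambda .
\]
By the second inequality, once some $v_t$ is not heavy all later contexts are light. So at most one $v_t$ is inadmissible. By the first inequality the sum of the $f(v_t)$ telescopes, and
\[
\sum_{t=0}^TF(i_t)\le\gamma+\sum_{t=0}^T\log\frac{N(c_t)}{N(v_t)}\le\gamma+\log n+T\log(\gamma+1).
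\]
There are at most $\gamma z'$ classes in all. Therefore
\[
\sum_iF(i)\le\gamma z'(\gamma+\log n)+n\log(\gamma+1)+O(n)\le\gamma z\log n+O(n\log\log n).\qedhere
\]
\end{proof}

The next lemma is where memory is saved. The only past positions on which $u_i$ depends are those at which the key of $i$ occurs.

\begin{lemma}\label{l.sketch}
There is a randomized one-pass algorithm with space $\Ot(\sqrt n)$ and time $\Ot(n)$ that, after reading a window and the next $\gamma$ symbols, computes an integer $T(B)\in[0,\gamma m]$ for each batch $B$ of that window. With probability at least $1-n^{-\kappa}/2$, all batches of all windows satisfy
\[
U(B)\le T(B)\le U(B)+2m .
\]
\end{lemma}

\begin{proof}
Keep the current window in a buffer, with $\lambda$ symbols before it and $\gamma$ after it. The counts $M$, the keys, the groups and the functions (a)--(c) are computed from the buffer in time and space $\Ot(w)$.

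Let $\eta$ be the least power of two that is at least $100\gamma^2/m$. Encode the strings of length at most $\lambda$ by $\lambda+1$ bits, and choose a random affine map over $\mathbb F_2$ to $\log(1/\eta)$ bits. Call a string \emph{sampled} if its image is zero. Strings are sampled pairwise independently, each with probability $\eta$.

After finishing a window, go through its positions. For each position that has at least one sampled context, store its piece and its longest context. The expected number of positions ever stored is at most $(\lambda+1)\eta n=\Ot(\sqrt n)$. If the number exceeds $100$ times this bound, discard the store and return $0$ for all later estimates. By Markov's inequality this has probability at most $1/100$. The occurrence counts of contexts and pairs among the stored positions are kept in a search tree.

Suppose that the store has not been discarded and that the key of $i$ is sampled. Every light context $c$ of $i$ ends with that key, so every position before the window at which $c$ occurs has been stored. The store and the buffer thus give $N_g(c)$ and $N_g(c,y_i)$ exactly, and hence $u_i$, in polylogarithmic time. If $i$ has no key, the buffer alone gives $u_i$. We can therefore compute
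\[
\widehat U(B)=\sum_{i\in B\text{ without key}}u_i+\frac1\eta\sum_{i\in B\text{ with sampled key}}u_i .
\]
The right-hand side has expectation $U(B)$. The keys in a batch are distinct, so its variance is at most $m\gamma^2/\eta\le m^2/100$. By Chebyshev's inequality, the estimate returned is within $m$ of $U(B)$ with probability at least $98/100$.

Run an odd number $\Theta(\log n)$ of independent copies, and let $T(B)$ be the minimum of $\gamma m$ and $m$ plus their median. Hoeffding's inequality and a union bound over the at most $n$ batches finish the proof.
\end{proof}

The last lemma transmits a batch when the encoder knows only a bound on its total cost.

\begin{lemma}\label{l.code}
There is a code, using a random seed of $\Ot(m)$ bits known to both sides, with the following properties. Given $y_1,\ldots,y_m\in\bool\gamma$ and an integer $T\in[0,\gamma m]$, the encoder writes $T+O(m\log\log n)$ bits in time $\Ot(m)$. The decoder is given $T$ and functions $h_1,\ldots,h_m$ satisfying \eqref{e.cost}, and runs in time $mn^{o(1)}$. For any fixed such data with $\sum_ih_i(y_i)\le T$, it recovers $y_1,\ldots,y_m$ with probability at least $1-n^{-\kappa-2}$.
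\end{lemma}

\begin{proof}
Put $a=\lceil\log\log n\rceil$, $t=\lfloor\gamma^2(T/m+a)\rfloor$ and $t'=t+\gamma^2(\lceil\log A\rceil+a)$. Note that $t'=O(\gamma^3)$ whatever $T$ is.

The seed contains $m$ random labels of $(\kappa+5)\lceil\log n\rceil$ bits, and the pieces are sorted by their labels. Ties have probability at most $n^{-\kappa-3}$, and given that there are none the permutation is uniform. Cut the permuted list into \emph{cells} of $\gamma^2$ pieces, and also into \emph{rows} of $\ell$ pieces. A row is a union of cells.

For each cell the seed contains an independent uniform matrix over $\mathbb F_2$, of size $O(\gamma^3)\times\gamma^3$. The encoder writes the first $t'$ bits of the product of this matrix with the content of the cell. This takes $t'm/\gamma^2=T+O(m\log\log n)$ bits in all. It then views the $m/\ell$ rows as elements of $\mathbb F_{2^{\gamma\ell}}$, and writes the $2\lceil m/(\gamma\ell)\rceil$ check symbols of a systematic Reed-Solomon code. These take $O(m)$ bits and allow $m/(\gamma\ell)$ wrong rows to be corrected. Reed-Solomon encoding and decoding take time $\Ot(m)$ \cite{Justesen}.

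For each cell the decoder searches the $2^{\gamma^3}=n^{o(1)}$ possible contents for one that has total cost at most $t$ and the right hash. It takes an arbitrary content if there is none. It then corrects the rows.

Call a cell \emph{bad} if its true content costs more than $t$, or if another content of cost at most $t$ has the same hash. A cell that is not bad is decoded correctly. The first event has probability at most $e^{-2a^2}$, by Hoeffding's inequality without replacement. By \eqref{e.cost} at most $2^tA^{\gamma^2}$ contents cost at most $t$, so the second event has probability at most $2^{-\gamma^2a}$. Both bounds are $(\log n)^{-\omega(1)}$. Hence the expected number of bad cells is at most $m/(2\gamma\ell)$.

A transposition changes the number of bad cells by at most $2$, and replacing one matrix changes it by at most $1$. Reveal the permutation entry by entry, and then the matrices. The resulting martingale has at most $2m$ steps, each of size at most $2$. By Azuma's inequality, there are more than $m/(\gamma\ell)$ bad cells with probability at most $\exp(-m/(64\gamma^2\ell^2))\le n^{-\kappa-3}$.
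\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The compressor writes $n$. It draws one seed for Lemma~\ref{l.code}, writes it, and keeps it. It runs the algorithm of Lemma~\ref{l.sketch} with independent coins. For each window it writes the following, in a self-delimiting format.
\begin{enumerate}
\item For each block $(b,b+\ell]$, its group number and its \emph{margins} $x[b-\lambda+1..b+\gamma]$ and $x[b+\ell-\gamma+1..b+\ell+\gamma]$.
\item The blocks of group $0$.
\item Every heavy pair $(c,y)$, with $M(c,y)$ and $M(c)$.
\item A shift $\theta$ that minimizes $\sum_{g,t}T(B(\theta,g,t))$.
\item For each batch $B=B(\theta,g,t)$, in lexicographic order of $(g,t)$, the number $T(B)$ and the encoding of $(y_i)_{i\in B}$ from Lemma~\ref{l.code} with $T=T(B)$.
\end{enumerate}
Finally it copies the symbols after the last window. The space is $\Ot(\sqrt n)$, the time is $\Ot(n)$, and the output always has length $O(n)$.

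\emph{Decoding.} The decoder takes the batches in the order in which they were written. Suppose it has made no mistake before $B(\theta,g,t)$. It knows all earlier windows and all blocks of groups below $g$, with their margins. So it knows the counts $N_g$, which it maintains in a search tree. For each $i$ in the batch, the left margin and the earlier batches of group $g$ give all symbols from $\lambda$ places before the block up to position $i-1$. With item 3, the decoder can compute the whole function $h_i$, and it applies Lemma~\ref{l.code}. The $\lambda$ batches of a group, together with the margins, cover its blocks. The total time is $n^{1+o(1)}$.

Fix coins for which the conclusion of Lemma~\ref{l.sketch} holds. Then every batch satisfies $\sum_{i\in B}h_i(y_i)\le U(B)\le T(B)$. The shifts, the numbers $T(B)$ and the true functions $h_i$ do not depend on the seed. By a union bound over the batches, decoding fails with probability at most $n^{-\kappa-1}$.

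\emph{Length.} Consider a window $W$. Item 1 takes $O(\lambda)$ bits per block, which is $O(w/\gamma)$ bits in all. Item 2 takes at most $w/\gamma$ bits. There are at most $(\lambda+1)w/\tau$ heavy pairs, of $O(\lambda)$ bits each, so item 3 also takes $O(w/\gamma)$ bits. Each shift has at most $w/(\gamma m)$ batches, and the chosen shift is at least as good as the average one. So items 4 and 5 take at most
\[
\frac1\gamma\sum_{i\in W}u_i+O\!\left(\frac{w\log\log n}{\gamma}\right)
\]
bits. The seed and the final symbols take $\Ot(\sqrt n)$ bits. Summing over the windows and using Lemma~\ref{l.total} gives the stated bound. The comparison of the ratios follows from \eqref{e.lz}.
\end{proof}

\subsection{Small space matches a sliding window of quadratic length}

With less memory we apply Theorem~\ref{t.main} to consecutive parts of the input.

\begin{corollary}\label{c.window}
Let $0<\beta<1/2$ be rational and $\omega=\lceil n^{2\beta}\rceil$. There is an online compressor $C$ with space $\Ot(n^\beta)$ and error at most $1/n$ such that $\E|C(x)|\le z_\omega(x)\log\omega+o(n)$ for all $x\in\bool n$.
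\end{corollary}

\begin{proof}
Cut $x$ into parts of length $n'=\omega\lceil\log n\rceil$ and copy the remainder. Compress each part by Theorem~\ref{t.main} with $\kappa\ge1/\beta$. The first $\omega$ symbols of a part can be cut into $O(\omega/\log\omega)$ phrases. The rest of the part inherits the optimal parsing for $z_\omega(x)$, whose earlier occurrences now lie inside the part. So the values of $z$ on the parts add up to at most $z_\omega(x)+O(n/\log^2n)$. To conclude, note that $\log n'=\log\omega+O(\log\log n)$ and $z_\omega(x)=O(n/\log n)$.
\end{proof}

\subsection{Predictors with quadratic space match randomized compressors}

We now show that no one-pass compressor gains more than this from its coins. The reason is that on an interval much longer than $s^2$, the influence of the past can be replaced by a short list of sample states.

\begin{theorem}\label{t.pred}
Let $0\le\beta<1/2$ be rational and let $b\ge1$ be an integer. There is an online predictor $Q$ with space $\Ot(n^{2\beta})$ such that every online compressor $C$ with space $O(n^\beta\log^bn)$ satisfies
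\[
\Loss_Q(x)\le\E|C(x)|+o(n),\qquad\text{uniformly in }x\in\bool n .
\]
\end{theorem}

In the next two lemmas the states of $C$ are written with $s\ge\log n$ bits, and $\delta=\delta(n)$ is its error. The first lemma is stated for several passes for later use.

\begin{lemma}\label{l.count}
Let $C$ be a $p$-pass compressor. Fix $n$, an interval $I$ of length $w$, and the input outside $I$. For $y\in\bool w$ placed in $I$, let $e(y)$ be the expectation of $\min(w,X)$, where $X$ is the number of bits written while the input head is in $I$. Then for all $a\ge0$,
\[
|\{y:e(y)\le a\}|\le2^{a+\delta w+O(ps)} .
\]
\end{lemma}

\begin{proof}
Let $\xi=\delta w+1$. We may assume $a+\xi\le w$. If $e(y)\le a$, Markov's inequality gives $\Pr[X<a+\xi]\ge\xi/(a+\xi)\ge\delta+1/w$. So with probability at least $1/w$ the run has $X<a+\xi$ and is decoded correctly.

The \emph{trace} of a run consists of the $2p$ states in which the head enters and leaves $I$, and the $p$ strings written inside $I$. At most $2^{2ps}(w+1)^p2^{a+\xi+1}$ traces have $X<a+\xi$. Fix one of them. Consider the following experiment, which does not involve $y$: run $C$ outside $I$, and at each visit to $I$ take the output and the exit state from the trace. The probability that the run on $y$ has this trace and is decoded correctly is at most the probability that the output of the experiment decodes to the input with $y$ in $I$. These probabilities sum to at most $1$ over all $y$. Hence $|\{y:e(y)\le a\}|/w$ is at most the number of traces. Since $w\le n\le2^s$, the bound follows.
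\end{proof}

\begin{lemma}\label{l.local}
Let $C$ be an online compressor, $x\in\bool n$ with $n$ large, and $k\ge1$ an integer. Let $I$ be an interval of length $L$, and let $E_I$ be the expected number of bits written while the head is in $I$. If $L\ge6k^4s^2$, or if $C$ is deterministic and $L\ge k^2s$, then
\[
\KS(x[I])\le E_I+\delta L+O(L/k).
\]
The implied constant and the threshold for $n$ depend only on $C$.
\end{lemma}

\begin{proof}
Cut $x[I]$ into words $y_1,\ldots,y_J$ of length $w=ks$ and a remainder of length less than $w\le L/k$. Let $e_j$ be the function of Lemma~\ref{l.count} for the place of $y_j$, the rest of the input being as in $x$. Then $\sum_je_j(y_j)\le E_I$.

Let $\mu$ be the distribution of the state in which $C$ enters $I$. Let $e_j(q,y)$ be the expected output on $y$, truncated at $w$, when $C$ starts in state $q$ and reads $y_1\cdots y_{j-1}y$. As there is only one pass, $e_j(y)=\E_{q\sim\mu}\,e_j(q,y)$.

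Draw $t=6k^2w$ independent states from $\mu$. For fixed $j$ and $y$, the average of $e_j(q,y)$ over these states differs from $e_j(y)$ by more than $s/2=w/(2k)$ with probability at most $2e^{-3w}$. There are at most $n2^w\le4^w$ choices of $(j,y)$. So some list $q_1,\ldots,q_t$ is accurate to within $s/2$ for all of them. If $C$ is deterministic, its one entering state is such a list. In both cases the list has at most $L/k$ bits.

Given the list and $y_1,\ldots,y_{j-1},y$, we can compute in space $O(L)$ an integer $\hat e_j(y)$ within $1$ of the average. For deterministic $C$ this is a direct simulation. In general, the state, the head position and an output counter capped at $w$ form a Markov chain with $2^{O(s)}$ nodes. Since $C$ always halts, the chain started from any $q_i$ finishes $y$ within $2^{O(s)}$ steps. Compute that power of its matrix by recursive squaring, as in Savitch's theorem \cite{Savitch}, rounding each entry down to a multiple of $2^{-Ks}$ for a constant $K$. A squaring at most doubles the error in the maximum row sum norm, and adds a rounding error of $2^{O(s)-Ks}$. So a large enough $K$ gives the required accuracy. There are $O(s)$ levels of recursion with $O(s)$ bits each, and $s^2\le L$.

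Thus $|\hat e_j(y)-e_j(y)|\le s$ for all $j$ and $y$. Order $\bool w$ by $\hat e_j$, breaking ties lexicographically. Every $y$ that comes before $y_j$ has $e_j(y)\le e_j(y_j)+2s$. By Lemma~\ref{l.count}, the rank of $y_j$ can be written in self-delimiting form with $e_j(y_j)+\delta w+O(s)$ bits.

Describe $x[I]$ by $C$, the numbers $n,s,k,L$, the list of states, the $J\le L/(ks)$ ranks and the remainder. This has the claimed length. From it, $y_1,y_2,\ldots$ are recovered in turn by enumeration, in space $O(L)$. Since $L\ge\log n$, this is below $L\log L$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pred}]
Call the interval $(2^j,2^{j+1}]$ \emph{stage $j$}. Let $L_j$ be the least power of two that is at least $2^{2\beta j}j^{2b+6}$. For all large $j$ we have $L_j\le2^j$, and $Q$ cuts stage $j$ into blocks of length $L_j$. Before these stages it predicts uniformly. Within a block of length $L$ it uses the conditional probabilities of the distribution on $\bool L$ that is proportional to $2^{-\KS(v)}$. They are computed exactly by summation in space $O(L\log L)=\Ot(n^{2\beta})$. By \eqref{e.kraft}, the loss on a block $v$ is at most $\KS(v)+\log(L+1)\le2L$. The loss on a prefix of a block is no larger.

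Let $x\in\bool n$. The stages with $2^j<n/\log n$ and the last incomplete block contribute $o(n)$ to the loss. Every other block has length $L=\Omega(n^{2\beta}\log^{2b+5}n)$. For large $n$ this exceeds $6k^4s^2$, where $k=\lceil\log n\rceil$ and $s=O(n^\beta\log^bn)$. By Lemma~\ref{l.local}, the loss on such a block $I$ is at most $E_I+o(L)$. The blocks are disjoint, so the $E_I$ add up to at most $\E|C(x)|$.
\end{proof}

The question of \cite{MMP} now has a positive answer.

\begin{corollary}\label{c.dim}
For every sequence $S$,
\[
\dim_\pl(S)=\rho_\pl(S)=\rho_\rpl(S)
\qquad\text{and}\qquad
\mathrm{Dim}_\pl(S)=R_\pl(S)=R_\rpl(S).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{t.pred} with $\beta=0$ gives $\dim_\pl\le\rho_\rpl$. By definition $\rho_\rpl\le\rho_\pl$, and Lemma~\ref{l.easy} gives $\rho_\pl\le\dim_\pl$. The same chain holds for the worst-case quantities.
\end{proof}

\subsection{Lempel-Ziv beats compressors with less than square-root space}

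The exponents obtained so far are all optimal. As in \cite{Gagie,MMP}, the witnesses consist of repeated Kolmogorov random words, and the deterministic bound below is a quantitative form of the arguments given there.

\begin{theorem}\label{t.tight}
For every rational $0<\beta\le1/2$ there is a sequence $S$ such that:
\begin{enumerate}
\item $R_C(S)=0$ for some online compressor $C$ with space $\Ot(n^\beta)$;
\item $\rho_C(S)\ge1$ for every online compressor $C$ with space $O(n^\beta/\log^2n)$, and for every deterministic one with space $O(n^{2\beta}/\log^4n)$;
\item if $\beta=1/2$, then $R_{LZ}(S)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge1$ choose a string $r_j$ of length $\lceil2^{2\beta j}/j^3\rceil$ with $K(r_j)\ge|r_j|$. Let $S$ start with $00$, and fill stage $j$, the interval $(2^j,2^{j+1}]$, with a prefix of $r_j^\infty$. Write $x=S[1..n]$.

1. In each stage, everything after the first copy of $r_j$ is a single phrase. So $z_\omega(x)=O(n^{2\beta}/\log^3n)$ for $\omega=\lceil n^{2\beta}\rceil$. Apply Corollary~\ref{c.window}, or Theorem~\ref{t.main} if $\beta=1/2$.

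2. Fix $k$, and take $s$ to be a suitable constant times the stated space bound. Let $L=6k^4s^2$ in the randomized case and $L=k^2s$ in the deterministic case. Then $L=\Theta(n^{2\beta}/\log^4n)$. For large $n$, we have $L\le|r_j|$ in every stage of $x$ with $2^j\ge n/k$.

A substring $v$ of $r_j^\infty$ of length $L\le|r_j|$ determines $r_j$, given the remaining $|r_j|-L$ symbols and $O(\log n)$ further bits. So $K(v)\ge L-O(\log n)$, and the same holds for $\KS(v)$. All but $2n/k+o(n)$ positions of $x$ can be covered by disjoint intervals of length $L$, each inside one such stage. Applying Lemma~\ref{l.local} to each interval gives $\E|C(x)|\ge(1-O(1/k)-o(1))n$. Since $k$ is arbitrary, $\rho_C(S)\ge1$.

3. Stage $j$ has at most $|r_j|$ distinct substrings of each length. So it contains at most $|r_j|j^{3/2}+1$ LZ78 phrases of length at most $j^{3/2}$, and at most $2^j/j^{3/2}$ longer ones. At most one phrase crosses its right end. For $\beta=1/2$ this gives $P(x)=O(n/\log^{3/2}n)$, whence $|LZ(x)|=o(n)$.
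\end{proof}

By Lemma~\ref{l.easy}, no predictor with space $O(n^\alpha)$, $\alpha<2\beta$, has loss rate below $1$ on this sequence. So the exponent $2\beta$ in Theorem~\ref{t.pred} cannot be lowered.

\subsection{Lempel-Ziv beats compressors with several passes}

With two passes, a compressor can first verify exact repetitions by fingerprints and then omit them. We therefore need a different witness. We hide a few new words among the repeated ones, so that the compressor cannot tell which words it may omit.

\begin{theorem}\label{t.passes}
Let $C$ be a $p$-pass compressor with space $s$, where $ps=O(\sqrt n/\log^3n)$. Then there are strings $x_n\in\bool n$ with
\[
|LZ(x_n)|=o(n)\qquad\text{and}\qquad\E|C(x_n)|\ge(1-o(1))\,n .
\]
\end{theorem}

\begin{proof}
Put $w=\lceil\sqrt n/\log^2n\rceil$, $m=\lceil\sqrt n/\log n\rceil$ and $\epsilon=1/\log n$. Then $ps=o(w)$ and $ps=o(\epsilon m)$. Draw $X_1,\ldots,X_m$ independently and uniformly from $\bool w$. The random input $x$ consists of $\lfloor n/(mw)\rfloor$ \emph{rounds} of $m$ words each, followed by fewer than $mw=O(n/\log^3n)$ zeros. Independently for each round and each $j$, the $j$th word is \emph{fresh} with probability $\epsilon$. A fresh word is a new uniform string of length $w$. Otherwise the word is $X_j$.

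With probability $1-o(1)$ the fresh words have total length at most $2\epsilon n$. Then $O(n/\log^2n)$ LZ78 phrases lie inside fresh words or the final zeros. At most $n/w$ phrases cross the end of a word. As in the previous proof, $O(mw\log^{3/2}n+n/\log^{3/2}n)$ phrases lie inside the other words. So $|LZ(x)|=O(n/\sqrt{\log n})$ with probability $1-o(1)$.

For each word, consider the number of bits written while the head is in it, truncated at $w$. Let $G(x)$ be the sum of these numbers, averaged over the coins. Then $G(x)\le n$ and $G(x)\le\E|C(x)|$. It suffices to show that the mean of $G(x)$ is $(1-o(1))n$, since then $G(x)=(1-o(1))n$ with probability $1-o(1)$.

Given that a word is fresh, it is uniform and independent of the rest of the input. By Lemma~\ref{l.count}, its mean truncated output is then $(1-o(1))w$. We show that on average the same holds when it is not fresh.

Fix a round, with words $Y_1,\ldots,Y_m$. Let $\Pi$ be the list of states in which the head enters and leaves this round; it has $O(ps)$ bits. Let $V_j=*$ if $Y_j$ is fresh and $V_j=X_j$ otherwise, and let $V_{-j}$ denote all $V_i$ with $i\ne j$. Given $V_1,\ldots,V_m$, the pairs $(X_j,Y_j)$ for fresh $j$ are independent. So their mutual informations with $\Pi$ add up to $O(ps)$. Writing $I_j=I(X_jY_j;\Pi\mid V_{-j},V_j=*)$, we obtain $\sum_j\epsilon I_j=O(ps)$. The average of the $I_j$ is therefore $o(1)$.

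Now fix $j$ and $V_{-j}$. Given also $X_j=a$ and $Y_j=b$, the inputs inside and outside the round are independent, and their laws do not depend on whether $Y_j$ is fresh. The two parts of the computation interact only through $\Pi$. Hence
\[
\Pr[\Pi=\pi\mid a,b]=\phi_\pi(a)\psi_\pi(b)
\]
for nonnegative functions $\phi_\pi,\psi_\pi$, and the conditional law of the computation inside the round depends only on $(\pi,b)$.

Suppose $Y_j$ is fresh, and let $\nu$ be the law of $\Pi$. Given $\pi$, the words $X_j$ and $Y_j$ are independent. Their densities $f_\pi$ and $g_\pi$ with respect to the uniform distribution are proportional to $\phi_\pi$ and $\psi_\pi$. The probability of $(\Pi,Y_j)=(\pi,b)$ is
\[
2^{-w}\nu(\pi)\,g_\pi(b)\ \text{ if $Y_j$ is fresh},\qquad
2^{-w}\nu(\pi)\,f_\pi(b)\,g_\pi(b)\ \text{ if it is not.}
\]
For $f,g\ge0$ we have $g(1-f)_+\le(1-f)_++(g-1)_+$. So the total variation distance between these two laws is at most the $\nu$-average of the sum of the distances of $f_\pi$ and $g_\pi$ from uniform. By the inequalities of Pinsker and Jensen, this is $O(\sqrt{I_j})$ on average over $V_{-j}$.

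The mean truncated outputs on $Y_j$ in the two cases thus differ by $O(w\sqrt{I_j})$. Averaged over $j$ this is $o(w)$. Summing over all words of all rounds completes the proof.
\end{proof}

\section{Conclusion}\label{s.concl}

Up to logarithmic factors, the memory that a streaming encoder needs to match Lempel-Ziv on every sequence is $n$ without errors and $\sqrt n$ with a vanishing probability of error. In one pass, the gap between randomized compression and deterministic prediction is exactly quadratic. For polylogarithmic space it disappears, and dimension coincides with compressibility.

Theorem~\ref{t.main} has two limits. The saving is on the side of the encoder only, since the decoder keeps the whole text. Also, the additive term is only slightly below $n$, which is enough for compression ratios but says little about highly repetitive strings. We do not know whether output $(1+o(1))|LZ(x)|+\Ot(\sqrt n)$ can be achieved in the same space. It is also natural to ask how much randomized streaming memory is needed to match the pushdown compressors of \cite{MMP}.

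\begin{thebibliography}{99}

\bibitem{BJKS}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
{\em Journal of Computer and System Sciences}, 68:702--732, 2004.

\bibitem{BZ}
B.~Bauwens and M.~Zimand.
Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time.
{\em Journal of the ACM}, 70(2), 2023.

\bibitem{Becker}
R.~Becker, M.~Canton, D.~Cenzato, S.-H. Kim, B.~Kodric, and N.~Prezza.
Sketching and streaming for dictionary compression.
arXiv:2310.17980, 2023.

\bibitem{Broder}
A.~Z. Broder.
On the resemblance and containment of documents.
In {\em Compression and Complexity of Sequences '97}, pages 21--29, 1997.

\bibitem{CZ}
Y.~Cassuto and J.~Ziv.
Efficient compression of long arbitrary sequences with no reference at the encoder.
arXiv:2002.09893, 2020.

\bibitem{CT}
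J.~G. Cleary and W.~J. Teahan.
Unbounded length contexts for PPM.
{\em The Computer Journal}, 40:67--75, 1997.

\bibitem{FSD}
J.~J. Dai, J.~I. Lathrop, J.~H. Lutz, and E.~Mayordomo.
Finite-state dimension.
{\em Theoretical Computer Science}, 310:1--33, 2004.

\bibitem{Gagie}
T.~Gagie.
Bounds for compression in streaming models.
arXiv:0711.3338, 2007.

\bibitem{GG}
T.~Gagie and P.~Gawrychowski.
Grammar-based compression in a streaming model.
arXiv:0912.0850, 2009.

\bibitem{Hitchcock}
J.~M. Hitchcock.
Fractal dimension and logarithmic loss unpredictability.
{\em Theoretical Computer Science}, 304:431--441, 2003.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Justesen}
J.~Justesen.
On the complexity of decoding Reed-Solomon codes.
{\em IEEE Transactions on Information Theory}, 22:237--238, 1976.

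\bibitem{MMN}
F.~Magniez, C.~Mathieu, and A.~Nayak.
Recognizing well-parenthesized expressions in the streaming model.
{\em SIAM Journal on Computing}, 43:1880--1905, 2014.

\bibitem{MMP}
E.~Mayordomo, P.~Moser, and S.~Perifel.
Polylog space compression, pushdown compression, and Lempel-Ziv are incomparable.
arXiv:0903.4101, 2009.

\bibitem{Merhav}
N.~Merhav.
Universal Slepian-Wolf coding for individual sequences.
arXiv:2403.07409, 2024.

\bibitem{Newman}
I.~Newman.
Private vs.\ common random bits in communication complexity.
{\em Information Processing Letters}, 39:67--71, 1991.

\bibitem{Savitch}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
{\em Journal of Computer and System Sciences}, 4:177--192, 1970.

\bibitem{SW}
D.~Slepian and J.~K. Wolf.
Noiseless coding of correlated information sources.
{\em IEEE Transactions on Information Theory}, 19:471--480, 1973.

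\bibitem{Smith}
A.~Smith.
Scrambling adversarial errors using few random bits, optimal information reconciliation, and better private codes.
In {\em Proceedings of the 18th ACM-SIAM Symposium on Discrete Algorithms}, pages 395--404, 2007.

\bibitem{LZ77}
J.~Ziv and A.~Lempel.
A universal algorithm for sequential data compression.
{\em IEEE Transactions on Information Theory}, 23:337--343, 1977.

\bibitem{LZ78}
J.~Ziv and A.~Lempel.
Compression of individual sequences via variable-rate coding.
{\em IEEE Transactions on Information Theory}, 24:530--536, 1978.

\end{thebibliography}

\end{document}
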